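\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\title[Semiclassical asymptotics near a pole]{A short proof of the
  semiclassical asymptotics of meromorphic solutions of difference
  equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
  This paper concerns the equation
  $\psi(z+h)+\psi(z-h)+v(z)\psi(z)=E\psi(z)$ in the complex plane for
  small $h>0$. Fedotov and Klopp showed that, near a simple pole of $v$,
  a growing WKB solution has a uniform asymptotic representation in
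  terms of the $\Gamma$-function. We give an elementary proof of their
  theorem. The quotient of the solution by its expected leading term
  satisfies a recurrence whose coefficients have no singularity at the
  pole, and a single summation of this recurrence shows that the
  quotient tends to one. The argument also bounds the error and applies
  to poles of any order.
\end{abstract}
\maketitle

\section{Introduction}
Our subject is the difference Schr\"odinger equation
\begin{equation}\label{main}
  \psi(z+h)+\psi(z-h)+v(z)\psi(z)=0
\end{equation}
with a meromorphic {\it potential} $v$ and a small {\it shift} $h>0$. The
variable $z$ is complex, and the spectral parameter has been included
in $v$. Since the shift operator is formally $e^{h\,d/dz}$, the limit
$h\to0$ is a semiclassical one.

For analytic potentials, this limit is described by a difference version
of the complex WKB method. It goes back to V.~Buslaev and
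A.~Fedotov~\cite{BF} and was developed further in, e.g.,
\cite{FS,FK-Airy}. We refer to~\cite{F} for a survey and to~\cite{KO} for
a recent application.

Potentials with poles, such as the cotangent of the Maryland model, bring
in a new effect: a pole of $v$ at $0$ produces poles of a solution at
$h,2h,3h,\dots$. A.~Fedotov and F.~Klopp~\cite{FK} found an asymptotic
formula that holds uniformly near all these points. Their proof, the only
one known to us, goes around the pole of $v$. They establish a
continuation principle by means of a chain of local WKB bases and apply
it off the positive half-axis. To reach the half-axis, they expand the
solution in one more basis and estimate two periodic Wronskians. Finally,
the maximum principle carries the result to a neighborhood of $0$.

Here, we obtain the same theorem from one estimate that holds on every
horizontal line, including the line through the pole. No exact solution
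other than the one under study is involved.

Throughout, $S=\{z\in\C:|\re z|<d_x,\ |\im z|<d_y\}$ is a fixed rectangle,
and the only singularity of $v$ in $S$ is a simple pole at $0$. The
symbols $o(\cdot)$ and $O(\cdot)$ refer to the limit $h\to0$ and are
uniform on compact subsets of the domain in question. A function and its
meromorphic continuation are denoted by the same letter. We write
$\R_+=[0,+\infty)$.

\section{Main results}
\subsection{The complex momentum}
The {\it complex momentum} is the multivalued function $p$ satisfying
\begin{equation*}
  2\cos p(z)+v(z)=0 .
\end{equation*}
As in~\cite[Section 2.2]{FK}, we suppose that $p$ takes no real values in
$S\setminus\{0\}$, that is,
\begin{equation}\label{hyp}
  v(z)\notin[-2,2],\qquad z\in S\setminus\{0\}.
\end{equation}
This is true in any small enough rectangle. In the simply connected
domain $S'=S\setminus\R_+$, we choose an analytic branch of $p$ with
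$\im p<0$ and an analytic branch of $\sqrt{\sin p}$. By $\ln(-z)$ and
$\sqrt{-z}$ we mean the principal values.

\subsection{Asymptotics near the pole}
\subsubsection{The solution}\label{sss:solution}
Fix $z_0\in(-d_x,0)$ and $c\in(0,d_x)$, and put
$S_c=\{z\in S:\re z<-c\}$. For small $h$, let $\psi$ be any solution
to~\eqref{main} that is analytic in $S_c$ and has the {\it standard
behavior}
\begin{equation}\label{standard}
  \psi(z)=\frac1{\sqrt{\sin p(z)}}\,
  e^{\frac ih\int_{z_0}^zp(\zeta)\,d\zeta+o(1)},\qquad z\in S_c .
\end{equation}
This is the setting of~\cite[Section 2.2.1]{FK}, where such a solution is
supplied, after an adjustment of $S$, by the existence theorem
of~\cite{FS}. The way in which $\psi$ was constructed plays no role below.

We always take $4h\le d_x-c$. The relation
$\psi(z)=-v(z-h)\psi(z-h)-\psi(z-2h)$ then extends $\psi$, step by step,
to a meromorphic solution in $S$.

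\subsubsection{The uniform asymptotics}
The leading term is built from the two functions in the next lemma
(compare with~\cite[Lemma 2.1]{FK}), which we prove in
section~\ref{ss:roots}.
\begin{lemma}\label{le:analytic}
  The functions
  \begin{equation*}
    \ell(z)=ip(z)+\ln(-z),\qquad \rho(z)=\sqrt{-z}\,\sqrt{\sin p(z)}
  \end{equation*}
  extend analytically from $S'$ to $S$, and $\rho$ has no zeros in $S$.
\end{lemma}
\noindent Hence, the formula
\begin{equation}\label{G0}
  G_0(z)=\frac{\sqrt{h/2\pi}}{\sqrt{-z}\,\sqrt{\sin p(z)}}\,
  \exp\left(\frac zh\ln\frac1h+
    \frac ih\int_0^z\bigl(p(\zeta)-i\ln(-\zeta)\bigr)\,d\zeta\right)
\end{equation}
defines an analytic function without zeros in $S$. We set
\begin{equation}\label{Phi}
  \Phi(z)=n_0\,\Gamma\left(1-\frac zh\right)G_0(z),\qquad
  n_0=e^{\frac ih\int_{z_0}^0p(\zeta)\,d\zeta}.
\end{equation}
The last integral is taken in $S'$; it converges since the singularity of
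$p$ at $0$ is logarithmic. We prove
\begin{theorem}[{Fedotov and Klopp~\cite[Theorem 2.2]{FK}}]\label{th:main}
  The quotient $u=\psi/\Phi$ is analytic in $S$ and, as $h\to0$, tends
  to $1$ uniformly on compact subsets of $S$. In other words,
  \begin{equation*}
    \psi(z)=\Gamma\left(1-\frac zh\right)G_0(z)\,
    e^{\frac ih\int_{z_0}^0p(\zeta)\,d\zeta+o(1)},\qquad z\in S .
  \end{equation*}
\end{theorem}

\subsection{The idea of the proof and the plan of the paper}
We substitute $\psi=\Phi u$ into~\eqref{main}. The identity
$\Gamma(1+t)=t\,\Gamma(t)$ removes the pole from the equation. What
remains says that each increment $u(z+h)-u(z)$ is a contracted copy of
the preceding one, up to $O(h^2)\,u(z)$. As it takes $O(1/h)$ steps to
cross $S$, the function $u$ hardly changes on the way. It is close to $1$
in $S_c$, and so it is close to $1$ in $S$.

The leading term $\Phi$ and the idea of dividing $\psi$ by
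$\Gamma(1-z/h)$ come from~\cite{FK}, where the division serves to prepare
the maximum principle. Estimating the quotient of a solution by an
approximate solution through the equation that it satisfies is the
classical Liouville--Green scheme~\cite[Chapter 6]{O}; for recurrences,
see~\cite{GS,CC,Y}. Our observation is that this scheme applies at the
pole itself.

In section~\ref{s:prelim}, we prove Lemma~\ref{le:analytic} and compare
$\Phi$ with $\psi$ in $S_c$. In section~\ref{s:global}, we state the
equation for $u$, deduce Theorem~\ref{th:main} from it, and then derive
it. Section~\ref{s:remarks} contains two by-products.

\section{Preliminaries}\label{s:prelim}
\subsection{The proof of Lemma~\ref{le:analytic}}\label{ss:roots}
Let $z\in S\setminus\{0\}$. The roots of $\mu^2+v(z)\mu+1=0$ have product
$1$ and, by~\eqref{hyp}, do not lie on the unit circle. So exactly one
root, $\mu(z)$, satisfies $|\mu|<1$. It is simple, hence analytic in $z$,
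and it equals $e^{-ip}$ in $S'$. Being bounded, $\mu$ is analytic at $0$
as well. The identity $\mu=-(1+\mu^2)/v$ shows first that $\mu(0)=0$ and
then that this zero is simple. Therefore, the functions
\begin{equation*}
  \alpha=-z/\mu,\qquad \beta=-z\mu
\end{equation*}
are analytic in $S$, and neither $\alpha$ nor
$\alpha-\beta=\alpha(1-\mu^2)$ vanishes there. They satisfy
\begin{equation}\label{vieta}
  \alpha+\beta=zv,\qquad \alpha\beta=z^2,\qquad |\beta/\alpha|<1
  \qquad\text{in }S .
\end{equation}
In the connected set $S'$, we have
\begin{equation}\label{l-rho}
  e^{\ell}=\alpha,\qquad \rho^2=\frac{\alpha-\beta}{2i}.
\end{equation}
As $S$ is simply connected, $\ell$ is thus the restriction of a logarithm
of $\alpha$ analytic in $S$, and $\rho$ is the restriction of a square
root of $(\alpha-\beta)/(2i)$ analytic in $S$. This proves the lemma and
extends~\eqref{l-rho} to $S$.\qed

\subsection{The leading term to the left of the pole}\label{ss:left}
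Formulas~\eqref{G0} and~\eqref{Phi} can be written as $\Phi=n_0\,gF$,
where
\begin{equation}\label{gF}
  g(z)=\sqrt{\frac h{2\pi}}\;h^{-z/h}\,\Gamma\left(1-\frac zh\right),
  \qquad
  F(z)=\frac1{\rho(z)}\,e^{\frac1h\int_0^z\ell(\zeta)\,d\zeta}.
\end{equation}
Stirling's formula states that
$\Gamma(1+t)=\sqrt{2\pi t}\,e^{t(\ln t-1)}(1+O(1/t))$ as $t\to\infty$ in
the half-plane $\re t>0$. Taking $t=-z/h$, we get
\begin{equation*}
  g(z)=\sqrt{-z}\;e^{-\frac zh(\ln(-z)-1)}\,(1+O(h)),\qquad z\in S_c .
\end{equation*}
Since $\int_0^z\ell\,d\zeta=i\int_0^zp\,d\zeta+z(\ln(-z)-1)$, it follows
that
\begin{equation}\label{match}
  \Phi(z)=\frac{1+O(h)}{\sqrt{\sin p(z)}}\,
  e^{\frac ih\int_{z_0}^zp(\zeta)\,d\zeta},\qquad z\in S_c .
\end{equation}
The function $\Phi$ has neither zeros nor poles in $S_c$. So $u$ is
analytic there and, by~\eqref{standard},
\begin{equation}\label{initial}
  u(z)=1+o(1),\qquad z\in S_c .
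\end{equation}

\section{Global asymptotics}\label{s:global}
\subsection{The proof of Theorem~\ref{th:main}}\label{ss:proof}
The theorem is a consequence of~\eqref{initial} and of
\begin{proposition}\label{pro:equation}
  The function $u$ is analytic in $S$. Whenever $z\pm h\in S$,
  \begin{equation}\label{eq-u}
    u(z+h)-u(z)=q(z)\bigl(u(z)-u(z-h)\bigr)+r(z)\,u(z),
  \end{equation}
  where $q=\beta/\alpha+O(h)$ and $r=O(h^2)$ uniformly on compact subsets
  of $S$.
\end{proposition}
\noindent To deduce the theorem, it is enough to consider a rectangle
\begin{equation*}
  K=\{|\re z|\le a,\ |\im z|\le b\},\qquad c<a<d_x,\quad 0<b<d_y .
\end{equation*}
Its left part $K_0=\{z\in K:\re z\le-(a+c)/2\}$ is a compact subset of
$S_c$, so $\varepsilon=\max_{K_0}|u-1|$ tends to $0$ by~\eqref{initial}.
By the proposition and~\eqref{vieta}, there are constants $\theta<1$ and
$C$ such that $|q|\le\theta$ and $|r|\le Ch^2$ on $K$ for all small $h$.

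Let $4h\le a-c$ and $z\in K\setminus K_0$. List the points of the sequence
$z,z-h,z-2h,\dots$ that lie in $K$ from left to right as
$\zeta_0,\zeta_1,\dots,\zeta_N=z$. Then $\zeta_0,\zeta_1\in K_0$ and
$Nh\le2a$. Put
\begin{equation*}
  V=\sum_{k=1}^N|u(\zeta_k)-u(\zeta_{k-1})| .
\end{equation*}
The first term of this sum is at most $2\varepsilon$, and
$|u(\zeta_k)-1|\le\varepsilon+V$ for all $k$. We estimate the other terms
by~\eqref{eq-u} at $\zeta_1,\dots,\zeta_{N-1}$ and obtain
\begin{equation*}
  V\le2\varepsilon+\theta V+2aCh\,(1+\varepsilon+V).
\end{equation*}
Once $2aCh\le(1-\theta)/2$, the terms with $V$ on the right can be
absorbed on the left. This gives $V=O(\varepsilon+h)$ uniformly in $z$.
As $|u(z)-1|\le\varepsilon+V$, we conclude that
\begin{equation}\label{bound}
  \max_K|u-1|\le C_K\Bigl(h+\max_{K_0}|u-1|\Bigr)
\end{equation}
with $C_K$ independent of $h$. The right-hand side tends to $0$, and the
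theorem follows.\qed

\subsection{The proof of Proposition~\ref{pro:equation}}
\subsubsection{Removing the pole}
For the function $g$ from~\eqref{gF}, the identity
$\Gamma(1+t)=t\,\Gamma(t)$ gives
\begin{equation*}
  \frac{g(z+h)}{g(z)}=-\frac1z,\qquad \frac{g(z-h)}{g(z)}=h-z .
\end{equation*}
Substitute $\psi=n_0\,gFu$ into~\eqref{main} and multiply by $-z/\Phi(z)$.
As $zv=\alpha+\beta$, we obtain the identity of meromorphic functions
\begin{equation*}
  A(z)\,u(z+h)+B(z)\,u(z-h)=\bigl(\alpha(z)+\beta(z)\bigr)\,u(z),
\end{equation*}
where
\begin{equation*}
  A(z)=\frac{F(z+h)}{F(z)},\qquad B(z)=z(z-h)\,\frac{F(z-h)}{F(z)}.
\end{equation*}
This is~\eqref{eq-u} with
\begin{equation}\label{qr}
  q=\frac BA,\qquad r=\frac{\alpha+\beta-A-B}{A}.
\end{equation}
By Lemma~\ref{le:analytic}, $F$ is analytic and has no zeros in $S$. So
$q$ and $r$ are analytic wherever $z\pm h\in S$. Hence, if $u$ had a pole
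at $w\in S\setminus S_c$, it would by~\eqref{eq-u} have one at $w-h$ or at
$w-2h$, and eventually one in $S_c$. There are none in $S_c$, so $u$ is
analytic in $S$.

\subsubsection{The coefficients $q$ and $r$}
Let $\kappa=\rho'/\rho$. Differentiating~\eqref{l-rho}, we find
\begin{equation}\label{transport}
  \ell'=\frac{\alpha'}\alpha,\qquad
  \frac{\alpha'-\beta'}2=\kappa\,(\alpha-\beta).
\end{equation}
The functions $\ell$ and $1/\rho$ are analytic in $S$ and independent
of $h$. So, uniformly on compact subsets of $S$, Taylor's formula gives
\begin{equation*}
  \frac1h\int_z^{z\pm h}\ell(\zeta)\,d\zeta
  =\pm\ell+\frac h2\,\ell'+O(h^2),\qquad
  \frac{\rho(z)}{\rho(z\pm h)}=1\mp h\kappa+O(h^2),
\end{equation*}
where omitted arguments are equal to $z$. Consequently,
\begin{equation*}
  \frac{F(z\pm h)}{F(z)}=\alpha^{\pm1}
  \left(1+h\Bigl(\frac{\alpha'}{2\alpha}\mp\kappa\Bigr)+O(h^2)\right).
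\end{equation*}
By~\eqref{vieta}, $z(z-h)=\alpha\beta-\frac h2(\alpha'\beta+\alpha\beta')$.
Multiplying out, we get
\begin{equation*}
  A=\alpha+h\Bigl(\frac{\alpha'}2-\kappa\alpha\Bigr)+O(h^2),\qquad
  B=\beta-h\Bigl(\frac{\beta'}2-\kappa\beta\Bigr)+O(h^2).
\end{equation*}
In the sum $A+B$, the terms of order $h$ cancel by~\eqref{transport}, so
$A+B=\alpha+\beta+O(h^2)$. Since $\alpha$ has no zeros in $S$,
formulas~\eqref{qr} yield $q=\beta/\alpha+O(h)$ and $r=O(h^2)$. This
finishes the proofs of Proposition~\ref{pro:equation} and
Theorem~\ref{th:main}.\qed

\section{Two complements}\label{s:remarks}
\begin{remark}[The error term]
  If the error in~\eqref{standard} is $O(h)$, then,
  by~\eqref{match} and~\eqref{bound}, the error in Theorem~\ref{th:main}
  is $O(h)$ too.
\end{remark}
\begin{remark}[Multiple poles]
  Let the pole of $v$ have order $m\ge1$, all the other assumptions being
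  kept. Then $\mu$ has a zero of order $m$ at $0$. Put
  \begin{gather*}
    \alpha=(-z)^m/\mu,\qquad \beta=(-z)^m\mu,\\
    \ell=ip+m\ln(-z),\qquad \rho=(\sqrt{-z})^m\sqrt{\sin p},
  \end{gather*}
  and $\Phi=n_0\,g^mF$, with $g$ and $F$ defined by~\eqref{gF}.
  Formulas~\eqref{l-rho} and~\eqref{match} hold as before. Multiplying
  equation~\eqref{main} by $(-z)^m/\Phi(z)$ leads to~\eqref{eq-u}
  and~\eqref{qr}, with the factor $z(z-h)$ in $B$ replaced by
  \begin{equation*}
    z^m(z-h)^m=\alpha\beta-\tfrac h2(\alpha'\beta+\alpha\beta')+O(h^2).
  \end{equation*}
  The expansions of $A$ and $B$ are therefore unchanged, and
  section~\ref{ss:proof} gives $\psi=n_0\,g^mF\,(1+o(1))$ in $S$.
\end{remark}

\end{document}
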